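\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A short proof of consistency and root-$n$ rates for minimum Hellinger distance estimators of mixing measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a finite mixture model, both the number of components and their kernel may be unknown. Ho, Nguyen and Ritov proposed a minimum Hellinger distance estimator for this situation. Their two main theorems assert that it recovers the number of components almost surely and the mixing measure at rate $n^{-1/2}$, under well-specified and misspecified kernels respectively. We give one short proof for both settings, which imports no result on mixture models and dispenses with their Lipschitz assumptions. The original statements require a correction, because they allow the stopping threshold to vanish too quickly. We prove the rate under a threshold condition that is necessary as well as sufficient for it to hold in all the models considered. Counterexamples show that almost sure consistency also requires a lower bound on the threshold.
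\end{abstract}

\section{Introduction}

Finite mixtures describe a population made up of a few homogeneous groups. The observations $X_1,X_2,\ldots\in\mathbb{R}^d$ are i.i.d.\ with density
\[
p_{G_0,f_0}(x)=\int f_0(x|\theta)\,dG_0(\theta),
\]
where the mixing measure $G_0$ has an unknown finite number $k_0$ of atoms. The statistician fits mixtures of a kernel $f$, which need not equal $f_0$.

Rates for mixing measures are usually derived from inverse bounds, which control a Wasserstein distance by a distance between densities \cite{Chen,Nguyen,HN,WN}; see \cite{NW} for a survey. With $k_0$ unknown and the kernel known, the pointwise rate $n^{-1/2}$ is attained by the minimum distance estimators of \cite{HK,WMN}. Misspecified mixtures are studied by Bayesian methods in \cite{GHN} and through Hellinger risk bounds in \cite{Lecestre}.

Our subject is the estimator of Ho, Nguyen and Ritov \cite{HNR}, which builds on \cite{Beran,JPM,WS}. It smooths both the data and the model, and adds components until the Hellinger fit improves by at most $C_nn^{-1/2}$. Its main properties are Theorems 3.1 and 3.2 of \cite{HNR}, of which we know no proof besides the original.\footnote{Our references to \cite{HNR} concern the arXiv text of September 2017. We have not compared it with the journal version.} That proof treats the two settings separately and relies on several auxiliary lemmas and on the inverse bound of \cite{HN}. It also omits a step. The improvement due to a superfluous component is shown to vanish, but it is never compared with the threshold, which vanishes too. The only conditions imposed are $C_nn^{-1/2}\to0$ and $C_nn^{1/2}\to\infty$, and in this generality both theorems are false. Our contributions are the following.
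\begin{itemize}
\item[(i)] We derive both theorems, with corrected threshold conditions, from one deterministic argument. The data enter only through the Hellinger error of the smoothed empirical measure.
\item[(ii)] We obtain the rates stated in \cite{HNR} whenever $C_n\to\infty$. For every other sequence $C_n$, the rate fails in a model that meets all the assumptions of \cite{HNR}.
\item[(iii)] We obtain almost sure consistency of the number of components for all thresholds that vanish slowly enough. No threshold works for all identifiable models. Under the integrability condition (P.2) of \cite{HNR}, it suffices that $C_n/\sqrt{\log\log n}\to\infty$, whereas $C_n=o(\sqrt{\log\log n})$ does not suffice.
\end{itemize}
In particular, under (P.2) both threshold conditions are met by the BIC choice $C_n\asymp\sqrt{\log n}$ used in \cite{HNR}.

\paragraph{Paper organization} Section \ref{sec:back} fixes the setting. Section \ref{sec:main} states the theorems and the three lemmas behind them, and compares the argument with the original. Section \ref{sec:small} gives the counterexamples, and Section \ref{sec:disc} is a brief discussion. The theorems are proved in Section \ref{sec:proof}, the lemmas in Appendix A, and the counterexamples in Appendix B.

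\paragraph{Notation} Integrals without a differential, and the norms $\|\cdot\|_1$ and $\|\cdot\|_2$, refer to Lebesgue measure. For densities $p,p'$ and a measurable weight $w$ with values in $[0,\infty]$, put
\[
h_w^2(p,p')=\frac12\int\big(\sqrt p-\sqrt{p'}\big)^2w .
\]
The weight $w\equiv1$ gives the Hellinger distance $h$, which satisfies $2h^2\le\|p-p'\|_1\le2\sqrt2\,h$. We set $0/0=0\cdot\infty=0$. The symbols $\gtrsim$ and $\asymp$ denote one- and two-sided bounds up to positive constants.

\section{Background}\label{sec:back}

The parameter space $\Theta\subset\mathbb{R}^{d_1}$ is compact, and $f(x|\theta)$ is continuous in $\theta$. Let $\Gb$ be the set of discrete probability measures on $\Theta$, and $\Oc_m$ the subset of those with at most $m$ atoms. The Wasserstein distance $W_1(G,G')$ is the minimum of $E\|\theta-\theta'\|$ over couplings of $\theta\sim G$ and $\theta'\sim G'$.

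\begin{definition}
A family of densities $\{g_\theta:\theta\in\Theta\}$ is \emph{identifiable} if distinct finitely supported mixing measures give distinct mixtures. It is \emph{identifiable in the first order on} $B\subset\mathbb{R}^d$ if $g_\theta(x)$ is differentiable in $\theta$ and, for any distinct $\theta_1,\ldots,\theta_k$, no nontrivial linear combination of the $g_{\theta_i}$ and their first partial derivatives in $\theta$ vanishes almost everywhere on $B$. We omit $B$ when $B=\mathbb{R}^d$.
\end{definition}

\section{Minimum Hellinger distance estimator}\label{sec:main}

Fix a density $K$ and bandwidths $\sigma_0>0$, $\sigma_1\ge0$. Write $K_\sigma=\sigma^{-d}K(\cdot/\sigma)$, where $\sigma=0$ means no smoothing. The smoothed model, truth and data are
\[
g_\theta=f(\cdot|\theta)*K_{\sigma_1},\quad p_G=\int g_\theta\,dG(\theta),\quad
q=p_{G_0,f_0}*K_{\sigma_0},\quad q_n=\frac1n\sum_{i=1}^nK_{\sigma_0}(\cdot-X_i).
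\]

\paragraph{Algorithm 1 (\cite{HNR}):} Take a positive threshold $\tau_n=C_nn^{-1/2}\to0$.
\begin{itemize}
\item Step 1: For each $m$, let $\widehat G_{n,m}$ attain $e_{n,m}=\min_{G\in\Oc_m}h(p_G,q_n)$.
\item Step 2: Let $\widehat m_n$ be the least $m\ge1$ with $e_{n,m}-e_{n,m+1}\le\tau_n$.
\item Step 3: Return $\widehat G_n=\widehat G_{n,\widehat m_n}$.
\end{itemize}
By Scheff\'e's lemma, $\theta\mapsto g_\theta$ is continuous in $L^1$, so the minima exist. Any measurable choice of minimizers is allowed.

The only random quantity that we must control is $\eps_n=h(q_n,q)$. Its size is governed by the following condition of \cite{HNR}, whose labels we keep.
\begin{itemize}
\item[(P.2)] $\displaystyle\Psi:=\int\frac{E\,K_{\sigma_0}^2(x-X_1)}{q(x)}\,dx<\infty$.
\end{itemize}

\begin{lemma}\label{lem:sample}
\textup{(i)} There is a nonrandom sequence $b_n\to0$, depending only on $K_{\sigma_0}$ and the law of $X_1$, such that almost surely $2\eps_n\le b_n$ for all large $n$.

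\textup{(ii)} Under \textup{(P.2)}, $E\eps_n^2\le\Psi/(2n)$, and $\eps_n=O\big(\sqrt{n^{-1}\log\log n}\big)$ almost surely.
\end{lemma}

Our two conditions on the threshold are as follows. The first is used for almost sure statements and the second for rates.
\begin{itemize}
\item[(T.1)] Either $\tau_n\ge b_n$ for all large $n$, or (P.2) holds and $C_n/\sqrt{\log\log n}\to\infty$.
\item[(T.2)] $C_n\to\infty$.
\end{itemize}

\subsection{Well-specified kernel setting}

Here $f=f_0$ and $\sigma_1=\sigma_0$, so that $q=p_{G_0}$.

\begin{theorem}\label{thm:well}
\textup{(i)} If $\{g_\theta\}$ is identifiable and \textup{(T.1)} holds, then $\widehat m_n\to k_0$ almost surely.

\textup{(ii)} Suppose that \textup{(P.2)} and \textup{(T.2)} hold, together with
\begin{itemize}
\item[\textup{(P.1)}] $\{g_\theta\}$ is identifiable in the first order.
\end{itemize}
Then $c_0:=\inf_{G\in\Oc_{k_0}\setminus\{G_0\}}h(p_G,p_{G_0})/W_1(G,G_0)$ is positive, $P(\widehat m_n=k_0)\to1$, and
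\[
W_1(\widehat G_n,G_0)=O_p\Big(\frac{\sqrt\Psi}{c_0}\,n^{-1/2}\Big).
\]
\end{theorem}

\paragraph{Remark:} The constant $c_0$ is the $C_1(\sigma_0)$ of \cite{HNR}. In that paper, (P.1) and (M.1) below also include a uniform Lipschitz condition on the derivatives, which we do not use.

\subsection{Misspecified kernel setting}

Now $f$ and $\sigma_1$ are arbitrary. Consider the affinity
\[
A(G)=\int\sqrt{p_G\,q}=1-h^2(p_G,q).
\]
As in \cite{HNR}, suppose that $A$ has a maximizer in $\Gb$. Let $G_*$ be a maximizer with the smallest number $k_*$ of atoms. For $H\in\Gb$ put $w_H=\sqrt{q/p_H}$. The weighted Hellinger distance $h^*$ of \cite{HNR} is $h_w$ with $w=w_{G_*}$.

The next lemma says that a fit which cannot be improved by one more atom is globally optimal, with a quadratic margin. Global optimality will give the number of components, and the margin will give the rate.

\begin{lemma}\label{lem:atom}
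Suppose that $H\in\Gb$ satisfies $A\big(\frac{H+t\delta_\theta}{1+t}\big)\le A(H)$ for all $t>0$ and $\theta\in\Theta$. Then
\[
A(H)-A(G)\ge h_{w_H}^2(p_G,p_H)\qquad\text{for all }G\in\Gb .
\]
\end{lemma}

To pass between densities and parameters we use the remaining conditions of \cite{HNR}.
\begin{itemize}
\item[(M.1)] $\{g_\theta\}$ is identifiable in the first order on $\{q>0\}$.
\item[(M.2)] $\int\sqrt{g_\theta}\le M_1<\infty$ for all $\theta$.
\item[(M.3)] $\|\nabla_\theta g_\theta(x)\|\le M_2\,g_\theta(x)^{3/4}$ for all $x$ and $\theta$, with $M_2<\infty$.
\end{itemize}
Two conventions are implicit in the proofs of \cite{HNR}. First, the mean value theorem is applied there between atoms. Accordingly, (M.2) and (M.3) are understood to hold on the segments from the atoms of $G_*$ to nearby points of $\Theta$. This is automatic if $\Theta$ is convex or these atoms are interior. Second, the weight $w_{G_*}$ is treated there as positive, in which case ``on $\{q>0\}$'' can be deleted from (M.1).

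\begin{lemma}\label{lem:compare}
Let $k_*<\infty$.

\textup{(i)} Under \textup{(M.2)} and \textup{(M.3)}, there is $M<\infty$ such that $h(p_G,p_{G_*})\le M\,W_1(G,G_*)$ for all $G\in\Oc_{k_*}$.

\textup{(ii)} If $w$ is a weight and $\{g_\theta\}$ is identifiable in the first order on $\{w>0\}$, then $h_w(p_G,p_{G_*})\gtrsim W_1(G,G_*)$ for all $G\in\Oc_{k_*}$.
\end{lemma}

\begin{theorem}\label{thm:mis}
Let $k_*<\infty$, and put $c_*=\inf_{G\in\Oc_{k_*}\setminus\{G_*\}}h^*(p_G,p_{G_*})/W_1(G,G_*)$.

\textup{(i)} Under \textup{(T.1)}, $\widehat m_n\to k_*$ almost surely.

\textup{(ii)} Under \textup{(P.2)}, \textup{(T.2)} and \textup{(M.1)--(M.3)}, we have $c_*>0$, $P(\widehat m_n=k_*)\to1$, and
\[
W_1(\widehat G_n,G_*)=O_p\Big(\frac{M\sqrt\Psi}{c_*^2}\,n^{-1/2}\Big).
\]
\end{theorem}

\paragraph{Remarks:}
\begin{itemize}
\item[(i)] The constant $c_*$ is the $C_{*,1}(\sigma_1)$ of \cite{HNR}. Condition (M.1) serves only to make it positive. The displayed bound therefore holds whenever its right-hand side is finite, whatever the support of $q$.
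\item[(ii)] Part (i) needs no identifiability. If $k_*=\infty$, Step 1 of the proof shows that each fixed $m$ is eventually rejected. Hence $\widehat m_n\to\infty$ almost surely, which is Proposition 3.2 of \cite{HNR} without its identifiability assumption.
\end{itemize}

\subsection{Comparison to the original proof}

Perturbation by one atom goes back to Lindsay \cite{Lindsay} and Leroux \cite{Leroux}. The distance $h^*$, the quadratic margin at $G_*$, and the comparison of empirical affinities are taken from \cite{HNR}. The use of compactness and Fatou's lemma for inverse bounds comes from \cite{Chen,Nguyen,HN}, and our version is closest to that of Wei and Nguyen \cite{WN}. The savings over \cite{HNR} are these.
\begin{itemize}
\item[(i)] The perturbation argument is used three times in \cite{HNR}: in each theorem and in Lemma 3.2 there. Stating the margin for any $H$ that one atom cannot improve covers all three uses. Their uniqueness lemma (Lemma 3.3) becomes unnecessary.
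\item[(ii)] The longest part of the original proof bounds a difference of fourth roots of mixtures in supremum norm, by means of couplings. We apply Cauchy--Schwarz in $L^2$ instead. Conditions (M.2) and (M.3) then serve only to bound the Fisher information of a single component.
\item[(iii)] One subsequence argument gives all the comparisons with $W_1$. It replaces the weighted total variation distance, two local-to-global arguments, and the appeal to Theorem 3.1 of \cite{HN}.
\item[(iv)] A pointwise inequality replaces the Taylor approximation of $\eps_n^2$, so there is no remainder to control.
\end{itemize}

\section{Thresholds that vanish too quickly}\label{sec:small}

We now show that the threshold conditions cannot be omitted. In both examples $d=d_1=1$, $\sigma_0=\sigma_1=1$, $f=f_0$ and $G_0=\delta_0$. Both kernels satisfy the standing assumptions of \cite{HNR}: first order identifiability, and a $\theta$-derivative that is Lipschitz in $\theta$ uniformly in $x$. Let $\phi$ be the standard normal density.

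\begin{proposition}\label{prop:small}
Let $\Theta=[-\frac12,\frac12]$, $K=\phi$, and
\[
f(x|\theta)=(1-\theta^6)\,\phi(x-\theta)+\tfrac12\theta^6e^{-|x|}.
\]
Then \textup{(P.1)}, \textup{(P.2)} and \textup{(M.1)--(M.3)} hold, including the Lipschitz requirements of \cite{HNR}. Nevertheless:

\textup{(i)} If $\liminf_nC_n<\infty$, then for some $\kappa>0$,
\[
\limsup_nP\big(\widehat m_n\ge2\ \text{and}\ W_1(\widehat G_n,G_0)\ge\kappa n^{-7/16}\big)>0 .
\]

\textup{(ii)} If $C_n=o(\sqrt{\log\log n})$, then almost surely $\widehat m_n\ge2$ infinitely often.
\end{proposition}

For instance, $C_n\equiv1$ is allowed in \cite{HNR}, and both consistency and the rate fail for it. Without (P.2), the threshold has to depend on the model.

\begin{proposition}\label{prop:tail}
For every positive sequence $\tau_n\to0$, there is a model with $\{g_\theta\}$ identifiable in which $P(\widehat m_n=k_0)\to0$.
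\end{proposition}

Changing $f_0(\cdot|\theta)$ at $\theta\ne0$ affects neither the data nor the estimator. Both examples therefore apply to the misspecified theorem as well, with $G_*=\delta_0$.

\section{Summary and discussion}\label{sec:disc}

Once the threshold is small but at least $2\eps_n$, Algorithm 1 selects the right number of components, and its Wasserstein error is at most a constant times $\eps_n$. The two theorems follow by bounding $\eps_n$. We leave two refinements aside.
\begin{itemize}
\item We have not determined the critical constant for almost sure consistency when $C_n\asymp\sqrt{\log\log n}$.
\item Our counterexamples have $p_{G_*}=q$. If one restricts attention to models with $p_{G_*}\neq q$, smaller thresholds may be admissible.
\end{itemize}

\section{Proofs of key results}\label{sec:proof}

\paragraph{PROOF OF THEOREMS \ref{thm:well} AND \ref{thm:mis}}
In the well-specified setting, the maximizers of $A$ are the measures with $p_G=q$. Identifiability then gives $G_*=G_0$ and $k_*=k_0$, so we may use the starred notation in both settings.

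\paragraph{Step 1: the number of components.} Put $e_m=\min_{G\in\Oc_m}h(p_G,q)$. Clearly $e_{k_*}=e_{k_*+1}$. Conversely, suppose that $e_m=e_{m+1}$, and let $H\in\Oc_m$ attain $e_m$. Then $H$ is optimal in $\Oc_{m+1}$, which contains every $(H+t\delta_\theta)/(1+t)$. By Lemma \ref{lem:atom}, $H$ maximizes $A$ over $\Gb$, so $m\ge k_*$. Hence there is $\gamma>0$ with $e_m-e_{m+1}\ge\gamma$ for all $m<k_*$.

The triangle inequality gives $|e_{n,m}-e_m|\le\eps_n$ for all $m$. Take $n$ so large that $\tau_n<\gamma/2$. If $2\eps_n\le\tau_n$, then
\[
e_{n,m}-e_{n,m+1}\ge\gamma-2\eps_n>\tau_n\quad(m<k_*),\qquad
e_{n,k_*}-e_{n,k_*+1}\le2\eps_n\le\tau_n .
\]
Thus
\begin{equation}\label{eq:order}
2\eps_n\le\tau_n\quad\Longrightarrow\quad\widehat m_n=k_* .
\end{equation}

\paragraph{Step 2: the parameters.} Let $G=\widehat G_{n,k_*}$, so that $h(p_G,q_n)\le h(p_{G_*},q_n)$. In the well-specified setting the right-hand side is $\eps_n$, and therefore
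\begin{equation}\label{eq:well}
c_0W_1(G,G_0)\le h(p_G,q)\le2\eps_n .
\end{equation}
In general, the same comparison reads $\int\sqrt{q_n}\,(\sqrt{p_G}-\sqrt{p_{G_*}})\ge0$. We use in turn Lemma \ref{lem:atom} with $H=G_*$, this inequality, Cauchy--Schwarz, and Lemma \ref{lem:compare}(i):
\begin{align*}
c_*^2W_1^2(G,G_*)\le A(G_*)-A(G)
&\le\int\big(\sqrt{q_n}-\sqrt q\big)\big(\sqrt{p_G}-\sqrt{p_{G_*}}\big)\\
&\le2\eps_n\,h(p_G,p_{G_*})\le2M\eps_n\,W_1(G,G_*).
\end{align*}
Hence
\begin{equation}\label{eq:mis}
c_*^2W_1(G,G_*)\le2M\eps_n .
\end{equation}
Lemma \ref{lem:compare}(ii), with $w\equiv1$ and $w=w_{G_*}$ respectively, gives $c_0>0$ and $c_*>0$.

\paragraph{Step 3: the probabilities.} Under (T.1), Lemma \ref{lem:sample} shows that almost surely $2\eps_n\le\tau_n$ for all large $n$. By \eqref{eq:order}, part (i) of both theorems follows. Under (P.2), Markov's inequality gives, for every $t>0$,
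\[
P(2\eps_n>\tau_n)\le\frac{2\Psi}{C_n^2},\qquad P\Big(2\eps_n>t\sqrt{\Psi/n}\Big)\le\frac2{t^2}.
\]
Together with (T.2) and \eqref{eq:order}--\eqref{eq:mis}, these bounds prove part (ii) of both theorems. \qed

\section*{Appendix A}

We prove the three lemmas of Section \ref{sec:main}. The first rests on standard devices, namely Scheff\'e's identity \cite{DG} and Gaussian randomization \cite{LT}. It uses the Hartman--Wintner law in the following form: partial sums of i.i.d.\ centered real variables with finite variance are almost surely $O(\sqrt{n\log\log n})$.

\paragraph{PROOF OF LEMMA \ref{lem:sample}}
(i) We have $Eq_n(x)=q(x)$. By the strong law and Fubini's theorem, almost surely $q_n\to q$ almost everywhere. Dominated convergence then gives $\eps_n^2\le\int(q-q_n)_+\to0$. Choose $n_1<n_2<\cdots$ with $P(\sup_{n\ge n_j}2\eps_n>1/j)\le2^{-j}$. By Borel--Cantelli, we may take $b_n=1/j$ for $n_j\le n<n_{j+1}$.

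(ii) The functions $Z_i=(K_{\sigma_0}(\cdot-X_i)-q)/\sqrt q$ are i.i.d.\ centered elements of $L^2$ with $E\|Z_i\|_2^2=\Psi-1$. Put $S_n=Z_1+\cdots+Z_n$. Since $|\sqrt{q_n}-\sqrt q|\le|q_n-q|/\sqrt q$, we have
\[
2\eps_n^2\le\|S_n\|_2^2/n^2 .
\]
Taking expectations proves the first claim.

For the second, let $Z_{ij}$ be the coordinates of $Z_i$ in an orthonormal basis, and let $\xi_j$ be independent standard normals, independent of the data. The series $Y_i=\sum_j\xi_jZ_{ij}$ converge almost surely and in mean square. Given $(\xi_j)$, the $Y_i$ are i.i.d.\ and centered, with finite variance. By the Hartman--Wintner law, $N_n=(Y_1+\cdots+Y_n)/\sqrt{n\log\log n}$ is almost surely bounded. Given the data, $N_n$ is centered normal with variance $\|S_n\|_2^2/(n\log\log n)$. An almost surely bounded sequence of normal variables is tight, so these variances are bounded for almost every data sequence. \qed

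\paragraph{PROOF OF LEMMA \ref{lem:atom}}
The hypothesis can be written as
\[
\int\sqrt q\;\frac{\sqrt{p_H+tg_\theta}-\sqrt{p_H}}{t}\le\frac{\sqrt{1+t}-1}{t}\,A(H).
\]
As $t\downarrow0$, the nonnegative integrand increases to $g_\theta w_H/2$. Monotone convergence gives $\int g_\theta w_H\le A(H)$, and averaging over $\theta\sim G$ gives $\int p_Gw_H\le A(H)$. In particular, $p_G=0$ almost everywhere on $\{w_H=\infty\}$. Expanding the square, we obtain
\[
2h_{w_H}^2(p_G,p_H)=\int p_Gw_H-2A(G)+A(H)\le2\big(A(H)-A(G)\big),
\]
as claimed. \qed

\paragraph{PROOF OF LEMMA \ref{lem:compare}}
Write $G_*=\sum_{i=1}^{k_*}\pi_i^*\delta_{\theta_i^*}$. If (i) or (ii) fails, there are $G_j=\sum_{i=1}^{k_*}\pi_{ij}\delta_{\theta_{ij}}\ne G_*$ along which $h/W_1\to\infty$ or $h_w/W_1\to0$, respectively. Pass to a subsequence along which all weights and atoms converge, and let $G$ be the limiting measure.

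Suppose that $G\ne G_*$. Then $W_1(G_j,G_*)$ has a positive finite limit. In case (i) this is impossible, because $h\le1$. In case (ii) it is impossible because, by Fatou's lemma and linear independence on $\{w>0\}$,
\[
\liminf_jh_w(p_{G_j},p_{G_*})\ge h_w(p_G,p_{G_*})>0 .
\]

So $G=G_*$, and after relabelling,
\[
t_j:=\sum_i\big(|\pi_{ij}-\pi_i^*|+\|\theta_{ij}-\theta_i^*\|\big)\to0 .
\]
Moreover, $W_1(G_j,G_*)\asymp t_j$. For the upper bound, move the atoms and then adjust the weights. For the lower bound, take $j$ large. Any coupling moves the mass $\pi_{ij}\ge\pi_i^*/2$ by at least $\|\theta_{ij}-\theta_i^*\|$. It also moves mass at least $|\pi_{ij}-\pi_i^*|$ between atoms with different labels, whose distances are bounded below.

(i) Apply (M.3) along the segment $\theta(s)$ from $\theta_i^*$ to a nearby $\theta$. At zeros of $g$, use $\sqrt{g+\eta}$ and let $\eta\downarrow0$. This gives
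\[
\big|\sqrt{g_\theta}-\sqrt{g_{\theta_i^*}}\big|\le\tfrac12M_2\|\theta-\theta_i^*\|\int_0^1g_{\theta(s)}^{1/4}\,ds .
\]
By (M.2), the right-hand side has $L^2$ norm at most $\frac12M_2\sqrt{M_1}\|\theta-\theta_i^*\|$. Since every $\pi_i^*$ is positive,
\[
\big\|\sqrt{p_{G_j}}-\sqrt{p_{G_*}}\big\|_2\le\sum_i\Big\|\sqrt{\pi_{ij}g_{\theta_{ij}}}-\sqrt{\pi_i^*g_{\theta_i^*}}\Big\|_2=O(t_j).
\]
This contradicts $h/W_1\to\infty$.

(ii) Along a further subsequence, $(\pi_{ij}-\pi_i^*)/t_j\to\alpha_i$ and $(\theta_{ij}-\theta_i^*)/t_j\to\beta_i$, and these limits are not all zero. By differentiability, pointwise,
\[
\frac{p_{G_j}-p_{G_*}}{t_j}\to D:=\sum_i\big(\alpha_ig_{\theta_i^*}+\pi_i^*\beta_i^\top\nabla_\theta g_{\theta_i^*}\big).
\]
Wherever $D\ne0$, division by $\sqrt{p_{G_j}}+\sqrt{p_{G_*}}$ shows that $\liminf_j|\sqrt{p_{G_j}}-\sqrt{p_{G_*}}|/t_j>0$. By first order identifiability, $\{D\ne0,\ w>0\}$ has positive measure. Fatou's lemma yields $\liminf_jh_w(p_{G_j},p_{G_*})/t_j>0$, which contradicts $h_w/W_1\to0$. \qed

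\section*{Appendix B}

We verify the counterexamples. Nothing in this appendix is used in the proof of the theorems.

We need two classical facts \cite[Chapters 8 and 10]{LT} on sums $S_n$ of i.i.d.\ centered elements $Z_i$ of a separable Hilbert space with $E\|Z_1\|^2<\infty$. First, $S_n/\sqrt n$ converges in law to the centered Gaussian measure with the covariance of $Z_1$, whose support is the closure of $\{E[\xi Z_1]:E\xi^2<\infty\}$. Second, the set of cluster points of $S_n/\sqrt{2n\log\log n}$ is almost surely $\{E[\xi Z_1]:E\xi^2\le1\}$.

\paragraph{PROOF OF PROPOSITION \ref{prop:small}}
Here $q$ is the $N(0,2)$ density and $g_\theta=(1-\theta^6)q(\cdot-\theta)+\theta^6\rho$, where $\rho=\frac12e^{-|\cdot|}*\phi\asymp e^{-|\cdot|}$.

\paragraph{Step 1: the assumptions.} In a relation $\sum_i(\alpha_ig_{\theta_i}+\beta_i\partial_\theta g_{\theta_i})=0$, the tails force the total coefficient of $\rho$ to vanish. Linear independence of the functions $e^{\theta_ix/2}$ and $xe^{\theta_ix/2}$ then gives $\beta_i=0$ and $\alpha_i=0$. The same reasoning applies to $f$. Both families have bounded second derivatives in $\theta$, which gives the Lipschitz conditions. The integrand in (P.2) is a multiple of $e^{-x^2/12}$, and (M.2) is clear. Finally, (M.3) follows from
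\[
|\partial_\theta g_\theta|\le(|q'|+6q)(\cdot-\theta)+6|\theta|^5\rho,\qquad
g_\theta^{3/4}\gtrsim q(\cdot-\theta)^{3/4}+|\theta|^{9/2}\rho^{3/4}.
\]

\paragraph{Step 2: a deterministic claim.} For small $a>0$, put $G_a=(\delta_{-a}+\delta_a)/2$, $\bar q=q*G_a$ and $z=q''/\sqrt q$. Then $\bar q(x)=q(x)e^{-a^2/4}\cosh(ax/2)$, so
\begin{equation}\label{eq:qbar}
\bar q\ge q/2,\qquad\big\|(\bar q-q)/\sqrt q-a^2z/2\big\|_2=O(a^4).
\end{equation}
Let $c=1/160$, and let $S_n=n(q_n-q)/\sqrt q$ as in Appendix A. We claim that, for all small $a$ and uniformly in $n$,
\begin{equation}\label{eq:claim}
\Big\|\frac{S_n}{na^2}-\frac z2\Big\|_2<\frac c2\ \text{ and }\ \tau_n\le ca^2
\quad\Longrightarrow\quad
\widehat m_n\ge2\ \text{ and }\ W_1(\widehat G_n,\delta_0)\gtrsim a^{7/4}.
\end{equation}

By \eqref{eq:qbar}, $h(q_n,\bar q)\le\|(q_n-\bar q)/\sqrt q\|_2\le ca^2$. Also $\|p_G-q*G\|_1\le2\int\theta^6dG$ for every $G$. Hence $h(p_{G_a},\bar q)\le a^3$, and $e_{n,2}\le2ca^2$. Now write $G=\widehat G_n$ and $\mu_r=\int|\theta|^rdG$. Whether or not the algorithm stops at $m=1$, we have $h(p_G,q_n)\le e_{n,2}+\tau_n$. Therefore
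\[
h(p_G,\bar q)\le4ca^2=a^2/40,\qquad h(p_G,q)=O(a^2).
\]

Put $T=4\sqrt{\log(1/a)}$. Then $\int_T^\infty q\le e^{-T^2/4}=a^4$ and $\int_T^\infty\rho\ge e^{-T}/4$. The triangle inequality in $L^2(T,\infty)$ gives
\[
\tfrac14e^{-T}\mu_6\le\int_T^\infty p_G\le\big(a^2+\sqrt2\,h(p_G,q)\big)^2=O(a^4).
\]
Thus $\mu_6=O(a^3)$. The characteristic function of $q$ equals $1/e$ at $1$, so
\[
\Big|\int e^{i\theta}dG-\cos a\Big|\le e\,\|q*G-\bar q\|_1\le e\big(2\mu_6+2\sqrt2\,a^2/40\big)\le a^2/5+O(a^3).
\]
It follows that
\[
1-\mu_2/2\le\Big|\int e^{i\theta}dG\Big|\le1-a^2/4 .
\]
So $G$ is not a point mass, and $\mu_2\ge a^2/2$. By H\"older's inequality, $W_1(G,\delta_0)=\mu_1\ge\mu_2^{5/4}\mu_6^{-1/4}\gtrsim a^{7/4}$. This proves \eqref{eq:claim}.

\paragraph{Step 3: the probabilities.} Since $\phi''(x)=(x^2-1)\phi(x)$, we have $z=E[(X_1^2-1)Z_1]$. Note that $E(X_1^2-1)^2=2$.

For (i), choose $t$ such that $C_n\le ct$ infinitely often, and take $a^2=tn^{-1/2}$. The first condition in \eqref{eq:claim} says that $S_n/\sqrt n$ lies in a fixed open ball around $tz/2$. This point belongs to the support of the Gaussian limit, so the probability of the event has a positive lower limit. The second condition holds for infinitely many $n$, and $a^{7/4}\asymp n^{-7/16}$.

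For (ii), take $a^2=2\sqrt{n^{-1}\log\log n}$. The second condition in \eqref{eq:claim} holds for all large $n$. Almost surely the first holds infinitely often, because $z/\sqrt2$ is a cluster point of $S_n/\sqrt{2n\log\log n}$. \qed

\paragraph{PROOF OF PROPOSITION \ref{prop:tail}}
Put $s_n=\sqrt{\tau_n}+n^{-1/2}$, and choose $n_1<n_2<\cdots$ with $s_n\le4^{-j}$ for $n\ge n_j$. Let $v$ be the mixture, with weights $2^{-j}$, of the uniform densities on $[0,2n_{j+1}]$, $j\ge1$. It is nonincreasing on $[0,\infty)$. Its tail $\eta_n=\int_n^\infty v$ is at least $2^{-j-1}$ for $n\le n_{j+1}$, so $\eta_n/s_n\to\infty$.

Let $u$ and $K$ be the uniform densities on $[-2,-1]$ and $[0,1]$. Take
\[
\Theta=\{0,1\},\qquad f(\cdot|0)=(u+v)/2,\qquad f(\cdot|1)=u .
\]
To meet the standing assumptions of \cite{HNR}, extend $f$ near $j=0,1$ by $f(\cdot|j+s)=f(\cdot|j)+s\psi_j$. Here $\psi_0,\psi_1$ are linearly independent bounded functions on $[-2,-1]$ with integral zero.

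The densities $U=u*K$ and $V=v*K$ are supported on $[-2,0]$ and $[0,\infty)$. The smoothed mixtures are $\pi U+(1-\pi)V$ with $\pi\in[\frac12,1]$, so the model is identifiable. Their affinities with $q_n$ are
\[
\sqrt\pi\,\alpha+\sqrt{1-\pi}\,\beta,\qquad\text{where }\alpha=\int\sqrt{q_nU},\quad\beta=\int\sqrt{q_nV}.
\]
By Lemma \ref{lem:sample}(i), both $\alpha$ and $\beta$ tend to $2^{-1/2}$. Since $K^2=K$, Cauchy--Schwarz gives
\[
E(\alpha-2^{-1/2})^2\le\int_{-2}^0\frac{\operatorname{Var}q_n}{q}\le\frac2n .
\]
The set $\{q_n>0\}$ has measure at most $n$. As $V$ is an average of translates of $v$, it gives this set mass at most $\int_0^nv=1-\eta_n$. Cauchy--Schwarz now gives
\[
\beta^2\le(1-\eta_n)\int_0^\infty q_n=(1-\eta_n)\big(\tfrac12+O_p(n^{-1/2})\big).
\]
So, with probability tending to one, $\alpha-\beta\ge\eta_n/4$, the best affinity with one atom is $(\alpha+\beta)/\sqrt2$, and the best with two atoms is $\sqrt{\alpha^2+\beta^2}$. On this event, since affinities and Hellinger distances are at most one,
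\[
e_{n,1}-e_{n,2}\ge\frac{e_{n,1}^2-e_{n,2}^2}{2}
=\frac12\Big(\sqrt{\alpha^2+\beta^2}-\frac{\alpha+\beta}{\sqrt2}\Big)
\ge\frac{(\alpha-\beta)^2}{8}\ge\frac{\eta_n^2}{128}.
\]
The last quantity exceeds $\tau_n$ for large $n$. Hence $P(\widehat m_n=1)\to0$. \qed

\end{document}
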